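# Exact solution of diffusion limited aggregation in a cylinder of arbitrary width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kol and Aharony solved diffusion limited aggregation (DLA) in a cylinder of width 2. For wider cylinders they introduced a truncated evolution matrix. Its convergence was checked numerically, and its cost grows exponentially with the number of digits required. Here DLA is solved for every width $N$. The law of the frozen aggregate is written exactly as a product of row-to-row transfer matrices, indexed by the record of the walkers that cross between two rows. Eliminating the long records leaves finite matrices, which give the density with error $e^{-ck^2/N^4}$ in $e^{CNk}$ operations. At fixed width, $\nu$ digits therefore cost $e^{O(\sqrt\nu)}$ operations. We also prove that the Kol–Aharony truncation converges exponentially for the dielectric breakdown model with any $\eta>0$, and that its $L$th order has the apparent dimension $2-1/(L+1)$.

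## I. INTRODUCTION

DLA [1] is one of the simplest growth rules that produce ramified patterns, yet few of its properties can be calculated with a controlled error. The cylinder is a natural place to try, because growth there reaches a steady state. The steady density is expected to scale with the width as $N^{D-2}$, where $D$ is the fractal dimension. This paper shows how to calculate that density for every $N$.

### A. The model

The sites are $(m,n)$, with the column $n$ taken modulo $N\ge2$. For $N=2$, two bonds join the sites of each row. Initially the rows $m\le0$ are full. The potential $\Phi$ vanishes on the aggregate, obeys the discrete Laplace equation elsewhere, and has unit gradient as $m\to\infty$.

Let $b(x)$ be the number of bonds from an empty site $x$ to the aggregate. In the dielectric breakdown model (DBM) [2] with exponent $\eta>0$, the site $x$ is occupied next with probability

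$$p(x)=w(x)/S,\qquad w(x)=b(x)\Phi(x)^\eta,\qquad S=\sum_xw(x).\tag{1.1}$$

The case $\eta=1$ is DLA with bond sticking. Then $S=N$, and $p(x)$ is the sticking distribution of a random walker that comes from far above and stops when it tries to step onto the aggregate [3,5]. We denote by $\rho$ the fraction of occupied sites in the final aggregate.

### B. Earlier approaches

The fixed scale transformation (FST) [6] describes the frozen structure by a matrix that leads from one row to the next. It is approximate, since the occupation of a row does not contain all the information that passes between the regions above and below it.

Kol and Aharony [3] followed the interface in time instead. For $N=2$ the interface is a step, and they found the steady state, with $\rho=0.7340\ldots$ for DLA.

For larger $N$ they kept the top $L$ rows and regarded all lower rows as full [4,5]. If $p_L$ is the mean probability of upward growth in this finite chain, the estimate of the density is $\rho_L=1/(Np_L)$. Their data indicate an error that decays exponentially in $L/N$. The number of configurations also grows exponentially with $L$, which they identify as the difficulty of the method [5].

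Marchetti *et al.* [7] gave numerical evidence for a unique steady state. Rigorous work has produced inequalities, for example on the density in cylinders [8], on the DBM dimension [9] and on the size of the boundary [10]. To our knowledge, no error bound has been proved for the truncation when $N\ge3$, and no deterministic method has been proposed whose cost is subexponential in the number of digits.

### C. Overview

Below, $c$ and $C$ are positive absolute constants that may change from line to line. Subscripts indicate any further dependence.

**Result 1 (DLA, every $N$).** The law of the frozen aggregate is given exactly by the matrix product (4.2). For each order $k$, a finite matrix built in Sec. IV C yields a number $\rho^{[k]}$ in at most $e^{CNk}$ arithmetic operations, and

$$|\rho^{[k]}-\rho|\le e^{-ck^2/N^4}\qquad(k\ge CN^4).\tag{1.2}$$

**Result 2 (DBM, every $N$ and $\eta>0$).** Define $\kappa$ by $\sinh(\kappa/2)=\sin(\pi/2N)$, so that $\kappa\simeq\pi/N$ for large $N$. Then

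$$|\rho_L-\rho|\le C_{N,\eta}\,L\,e^{-\min(\eta,2)\kappa L}.\tag{1.3}$$

For DLA the exponent doubles:

$$|\rho_L-\rho|\le CN^9(4N)^N e^{-2\kappa L}.\tag{1.4}$$

**Result 3 (DBM, fixed order $L\ge1$).** For all $N$,

$$c_{L,\eta}N^{-1/(L+1)}\le\rho_L\le C_{L,\eta}N^{-1/(L+1)}.\tag{1.5}$$

Table I compares the methods.

**TABLE I.** Methods for the DLA density. The width is fixed in the last column.

| Method | Width | Error bound | Work for $\nu$ digits |
|---|---|---|---|
| Step expansion [3] | 2 | exponential in the order | polynomial |
| Truncation [4,5] | any | $e^{-2\kappa L}$, up to a prefactor (proved here) | $e^{O(\nu)}$ |
| Present solution | any | $e^{-ck^2/N^4}$ | $e^{O(\sqrt\nu)}$ |

Result 1 borrows two ideas from the theory of one-tape Turing machines. One is the crossing sequence [11]. The other is the square-root saving obtained by cutting the tape only where that sequence is short [12,13]. (For deterministic machines this saving was recently improved [14]. We do not use that result.) What is new here is the exact description of the DLA steady state in these terms, its reduction to finite matrices, and the error estimate.

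Section II contains the electrostatic estimates. Section III treats the steady state and proves Results 2 and 3. Section IV proves Result 1, using only Secs. II and III A.

## II. THE ELECTROSTATIC PROBLEM AT ARBITRARY WIDTH

A *configuration* is a set of sites with a highest row, such that every lower row is nonempty and all sufficiently low rows are full. It need not be connected. We label rows by their depth $d$. The top row has $d=0$, and the empty row above it has $d=-1$. Growth at $d=-1$ is called *upward*.

### A. Screening

The potentials in these two rows are related by [3]

$$\Phi_{-1}(n)=1+\sum_{n'}g_N(n-n')\Phi_0(n'),\qquad g_N(n)=\frac1N\sum_{l=0}^{N-1}e^{-\kappa_l}\cos\frac{2\pi ln}{N},\tag{2.1}$$

where $\sinh(\kappa_l/2)=\sin(\pi l/N)$. The function $g_N$ is the distribution of the horizontal displacement of a walker when it first descends by one row. Convolution with it is symmetric and has norm 1.

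In particular $\Phi_{-1}\ge1$. The Laplace equation then gives

$$\Phi(x)\ge4^{-(d+1)}\tag{2.2}$$

at any empty site of depth $d\ge -1$ with an empty column above it.

Put $\lambda=e^{-\kappa}$ and $\gamma=2-2\cos(\pi/N)$. Then $\lambda+\lambda^{-1}=2+\gamma$. Also $\lambda>1/4$, $1-\lambda\ge c/N$ and $4/N^2\le\gamma\le2$.

Let $\psi$ vanish on the configuration, and let $a_d$ be the Euclidean norm of its row $d$. For $d\ge0$ the row contains a zero. The lowest Dirichlet eigenvalue of a path with $N$ bonds is $\gamma$, so

$$\sum_n[\psi_d(n+1)-\psi_d(n)]^2\ge\gamma a_d^2.\tag{2.3}$$

Suppose that $\psi$ is harmonic at the empty sites of this row. Multiply the Laplace equation by $\psi$, sum over the row, and use the Cauchy–Schwarz inequality. This gives a lattice form of Carleman's inequality,

$$a_{d-1}+a_{d+1}\ge(2+\gamma)a_d.\tag{2.4}$$

First take $\psi=\Phi$. The sequence $a_d-\lambda^da_0$ obeys (2.4) for $d\ge1$ and vanishes at $d=0$ and at infinity. It cannot have a positive maximum, so $a_d\le\lambda^da_0$. Equation (2.1) gives $a_{-1}\le\sqrt N+a_0$. Inserting both bounds in (2.4) at $d=0$ yields $(\lambda^{-1}-1)a_0\le\sqrt N$. Hence, at every depth $d\ge-1$,

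$$\Phi(x)\le K\lambda^{d+1},\qquad K=\frac{\sqrt N}{1-\lambda}\le CN^{3/2}.\tag{2.5}$$

The same bound holds for the row norm $a_d$.

Next let two configurations agree in their top $j\ge1$ rows, and take $\psi=\Phi-\Phi'$. Now (2.4) holds for $0\le d<j$, with $a_{-1}\le a_0$ and $a_j\le2K\lambda^{j+1}$. Put $e_d=\cosh[\kappa(d+\tfrac12)]$. The Wronskian $a_{d+1}e_d-a_de_{d+1}$ is nonnegative at $d=-1$ and is nondecreasing by (2.4). Thus $a_d\le a_je_d/e_j$, and

$$|\Phi(x)-\Phi'(x)|\le4K\lambda^{2j-d}\qquad(-1\le d<j).\tag{2.6}$$

### B. The lifetime of a walker

A DLA walker may be launched uniformly in row $d=-1$. Each of its excursions above this row may be replaced by a single horizontal jump with law $g_N$. Let $Q$ be the resulting transition matrix on the empty sites with $d\ge-1$, with the walker removed when it sticks. This matrix is finite, symmetric and nonnegative.

Write $\langle\psi,(1-Q)\psi\rangle$ as a sum over bonds and jumps. The jumps contribute a nonnegative amount, so (2.3) gives

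$$4\langle\psi,(1-Q)\psi\rangle\ge\gamma\sum_{d\ge0}a_d^2+\|\psi_{-1}-\psi_0\|^2\ge\frac\gamma4\|\psi\|^2.$$

The last step uses $a_{-1}^2\le2a_0^2+2\|\psi_{-1}-\psi_0\|^2$ and $\gamma\le2$. Therefore $\|Q\|\le1-1/(4N^2)$.

In $t$ steps the walker can reach at most $N(2t+1)$ sites. Its survival probability from any site is thus at most $\sqrt{N(2t+1)}\,e^{-t/4N^2}$. This is below $1/2$ for some $t\le CN^3$. Iterating, we find that in every configuration and from every site

$$\text{the mean remaining number of steps is at most }CN^3.\tag{2.7}$$

## III. THE EVOLUTION MATRIX AND THE STEADY STATE

### A. The steady state

We identify configurations that differ by a vertical shift, and regard all rows below a full row as full. Equation (1.1) then defines an evolution matrix on a countable set. The state whose top row is full is called *flat*. The following regeneration argument is standard, and we include it for its constants.

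By (2.5), $S\le S_{\max}=4NK^\eta/(1-\lambda^\eta)$. For DLA we may take $S_{\max}=N$. A site just above a top particle has $w\ge1$. Hence $S\ge1$, and in DLA upward growth has probability at least $1/N$.

From any state, occupy such a site and then fill its row sideways. By (2.2), each step has $w\ge4^{-\eta}$. The state is therefore flat after $N$ steps with probability at least

$$\delta=(4^\eta S_{\max})^{-N},\qquad \delta=(4N)^{-N}\ \text{for DLA}.\tag{3.1}$$

By Doeblin's coupling argument there is a unique steady state. After $t$ steps, the distributions that evolve from any two initial states differ in total variation by at most $(1-\delta)^{\lfloor t/N\rfloor}$. The same holds for every truncated chain.

Call the material deposited between successive flat states a *slab*. Slabs are independent and identically distributed, and a finished slab never changes. Let $T$ be the mass of a slab and $h$ its height, so that $h\le T\le Nh$. Equation (3.1) and the law of large numbers give

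$$\langle T\rangle\le\frac N\delta,\qquad\langle T^2\rangle\le\frac{2N^2}{\delta^2},\qquad\rho=\frac{\langle T\rangle}{N\langle h\rangle}=\frac1{Np_{\rm up}},\tag{3.2}$$

where $p_{\rm up}$ is the steady-state probability of upward growth.

A row holds at most $N$ particles, so $p_{\rm up},p_L\ge1/N$. It follows that $|\rho-\rho_L|\le N|p_{\rm up}-p_L|$.

### B. The error of the truncated matrix

Let $u(a)$ be the probability of upward growth from a truncated state $a$, and let $a_t$ be the truncated chain. Define $f(a)=\sum_{t\ge0}[\langle u(a_t)\rangle_{a_0=a}-p_L]$. By Sec. III A, its oscillation $\omega_0=\max f-\min f$ is at most $N/\delta$. It obeys the Poisson equation

$$\sum_xp_a(x)\,\Delta_xf(a)=p_L-u(a),\qquad\Delta_xf(a)=f(a+x)-f(a),\tag{3.3}$$

where $a+x$ is the truncated state obtained by occupying $x$.

For an untruncated state $A$ with truncation $a$, put $f(A)=f(a)$. Growth at depth $d\ge L$ leaves $f$ unchanged. In the true steady state the mean increment of $f$ is zero. Together with (3.3), this gives the identity

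$$p_{\rm up}-p_L=\Big\langle\sum_{x:\,d<L}[p_A(x)-p_a(x)]\,[\Delta_xf(a)+\mathbf 1_{d=-1}]\Big\rangle.\tag{3.4}$$

*General $\eta$.* Since $S\ge1$, we have $\sum|p_A-p_a|\le2\sum|w_A-w_a|$. By (2.5), the rows $d\ge L-1$ contribute at most $C_{N,\eta}\lambda^{\eta L}$ to the latter sum.

In the other rows the bond numbers of $A$ and $a$ agree. By (2.5) and (2.6), row $d$ contributes at most

- $C_{N,\eta}\lambda^{\eta(2L-d)}$ if $\eta\le1$,
- $C_{N,\eta}\lambda^{(\eta-1)d+2L-d}$ if $\eta\ge1$.

Summing over $d$ and using $|\Delta_xf|\le\omega_0$ in (3.4) proves (1.3).

*DLA.* Here the normalization is constant, and we can also show that $f$ depends weakly on deep rows. If two states agree in their top $j\ge1$ rows, then

$$\sum_{x\in\text{row }d}|p(x)-p'(x)|\le16K\lambda^{2j-d}\qquad(-1\le d<j).\tag{3.5}$$

For $d\le j-2$ this follows from (2.6). For $d=j-1$ it follows from (2.5) and $\lambda>1/4$.

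Let $\omega_j$ be the largest difference in $f$ between truncated states that agree in their top $j$ rows. Thus $\omega_L=0$, and $|\Delta_xf|\le\omega_d$ at depth $d\ge0$. Put

$$\Omega=1+\omega_0+\sum_{d=0}^{L-1}\lambda^{-d}\omega_d.$$

Equations (3.4) and (3.5) give $|p_{\rm up}-p_L|\le16K\lambda^{2L}\Omega$. It remains to bound $\Omega$.

For $1\le j<L$, choose $a,a'$ that agree in $j$ rows and have $f(a)-f(a')=\omega_j$. Subtract Eq. (3.3) for $a'$ from that for $a$. The left side splits into three kinds of terms.

1. Growth at depth $d\ge j$, in either state, preserves the agreement. By maximality it contributes at most zero.
2. Growth at $d<j$ with the common probability $\min(p_a,p_{a'})$ also preserves the agreement. If it is upward, it extends the agreement by one row. The common upward probability is at least $1/N$, so these terms total at most $-(\omega_j-\omega_{j+1})/N$.
3. The remaining probabilities are bounded by (3.5). They multiply $\omega_d$, or $\omega_0$ if $d=-1$.

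The right side, $u(a')-u(a)$, is also bounded in absolute value by (3.5). Consequently

$$\omega_j-\omega_{j+1}\le16NK\Omega\lambda^{2j},\qquad\text{and so}\qquad\omega_j\le\frac{16NK\Omega\lambda^{2j}}{1-\lambda}.$$

Let $d_0$ be the least positive integer with $\lambda^{d_0}\le(1-\lambda)^2/(32NK)$. The terms of $\Omega$ with $d\ge d_0$ then total at most $\Omega/2$. Those with $d<d_0$ total at most $\omega_0\lambda^{-d_0}/(1-\lambda)\le CN^{11/2}\omega_0$. Hence $\Omega\le CN^{11/2}(1+\omega_0)$, and

$$|\rho-\rho_L|\le CN^8(1+\omega_0)\,e^{-2\kappa L}.\tag{3.6}$$

With $\omega_0\le N(4N)^N$ this proves (1.4). In an actual calculation, $\omega_0$ can be obtained from the finite matrix, and the exponentially large bound on it is not needed.

### C. A fixed order in a wide cylinder

In this subsection, constants depend on $L$ and $\eta$. Run the truncated chain in continuous time, occupying $x$ at rate $w(x)$. Let $J$ be the stationary rate of all growth and $v$ that of upward growth. Then $\rho_L=J/(Nv)$.

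Call $i=L-d$ the *level* of a row, so that level 0 is the full floor. For the counting below we leave cavities under a full row unfilled at levels $i\ge1$. This changes no rate.

Comparison with the bare floor gives $\Phi\le L+1$ at all growth sites. By (2.2), the site atop each column has rate at least $w_0=4^{-\eta L}$. Hence $cN\le J\le CN$.

Put $\varepsilon=N^{-1/(L+1)}$. We may generate part of the growth by independent Poisson clocks of rate $w_0$, one for the top of each column. Upward growth must have occurred once any clock has rung $L+1$ times. A given clock does so within time $\varepsilon$ with probability at least $c\varepsilon^{L+1}=c/N$. From every state, the mean time to the next upward growth is therefore at most $C\varepsilon$. This gives $v\ge c/\varepsilon$. (A related layer-by-layer estimate appears in Ref. [8].)

For the converse, let $y_i$ be the mean number of particles at level $i$, with $y_0=N$, and put $Y_i=y_i+\dots+y_L$. A particle that enters level $i$ was deposited at level $i$ or higher. Such depositions occur at mean rate at most $C(y_{i-1}+Y_i)$. The particle leaves level $i$ at the next upward growth.

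By Little's law, the mean occupation equals the entry rate times the mean residence time. Thus $y_i\le C\varepsilon(y_{i-1}+Y_i)$. Summing over the levels from $i$ to $L$ gives $Y_i\le C\varepsilon(y_{i-1}+Y_i)$.

For large $N$ this implies $y_i\le Y_i\le C\varepsilon y_{i-1}$. Hence $v\le Cy_L\le CN\varepsilon^L=C/\varepsilon$. This proves (1.5) for large $N$, and the remaining widths are absorbed in the constants.

The successive orders thus have apparent dimensions $3/2,\ 5/3,\ 7/4,\dots$, whatever the value of $\eta$. In particular $\rho_2/\rho_1\to\infty$. A scaling law $\rho_L/\rho\simeq F(L/N)$ therefore cannot extend to fixed $L$ with a finite, nonzero $F(0^+)$.

## IV. THE COMPLETE SOLUTION

From now on $\eta=1$. By (3.2), it suffices to find the law of one slab.

### A. Growth by one-row operations

We generate a slab with a *pointer*, which sits in one row and carries a message. It can read and change only the set $X$ of occupied sites in that row. Its action depends on the message as follows.

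1. $\mathsf W_n$: a walker stands at the empty site $n$. It chooses one of four directions, each with probability $1/4$.
   - Sideways to $n'=n\pm1$: the message becomes $\mathsf W_{n'}$ if $n'\notin X$, and $\mathsf S_n$ otherwise.
   - Down: the pointer moves down with $\mathsf D_n$.
   - Up: if $X\ne\emptyset$, the pointer moves up with $\mathsf U_n$. If $X=\emptyset$, the message becomes $\mathsf W_{n'}$ with probability $g_N(n'-n)$.
2. $\mathsf D_n$ or $\mathsf U_n$: a walker tries to enter site $n$. If $n\notin X$, the message becomes $\mathsf W_n$. Otherwise the pointer goes back with $\mathsf S_n$, moving up for $\mathsf D_n$ and down for $\mathsf U_n$.
3. $\mathsf S_n$: the walker sticks, and $n$ is added to $X$. The pointer moves up with $\mathsf R^*$ if $X$ is now full, and with $\mathsf R$ otherwise.
4. $\mathsf R$ or $\mathsf R^*$: if $X\neq\emptyset$, the pointer moves up with $\mathsf R$. If $X=\emptyset$, then $\mathsf R$ becomes $\mathsf W_n$ with $n$ uniform, whereas $\mathsf R^*$ halts the process.
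5. $\mathsf I$: the row is filled, and the pointer moves up with $\mathsf R$.

Start with empty rows $0,1,2,\dots$, and let the pointer enter row 0 with $\mathsf I$. These rules lay down the floor and then run the walkers of Sec. II B one after another. The process halts exactly when a particle completes the top row. It therefore generates one slab in rows $1,\dots,h$, and stops in the empty row $h+1$.

### B. The exact transfer matrix

Let *cut* $m$ separate rows $m-1$ and $m$. Its *word* is the list of messages carried across it, in order of time. The crossings alternate in direction, beginning and ending upward.

We accordingly define a word to be any sequence of odd length whose odd letters are among $\mathsf U_n,\mathsf S_n,\mathsf R,\mathsf R^*,\mathsf I$ and whose even letters are among $\mathsf D_n,\mathsf S_n$. Cut 0 has the one-letter word $\mathsf I$. To cut $h+2$, which is never crossed, we assign an end symbol $\mathsf F$.

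Given words $\alpha$ and $\beta$, consider the following experiment on a block of $r$ initially empty rows.

- The pointer enters from below with the first letter of $\alpha$.
- Whenever it leaves through the bottom, its message must be the next letter of $\alpha$. It then returns with the letter after that.
- Exits through the top are treated in the same way with $\beta$.
- The experiment *succeeds* if the pointer leaves through the top with the last letter of $\beta$, after using all of $\alpha$.

For $\beta=\mathsf F$, success means instead that the pointer never leaves through the top, and halts in the highest row after using all of $\alpha$. All other outcomes are failures.

Let $B(X_1,\dots,X_r)_{\alpha\beta}$ be the probability of success with final rows $X_1,\dots,X_r$. We set it to zero for $\alpha=\mathsf F$. It is an absorption probability of a finite Markov chain. A state of this chain lists the contents of the block, the position and message of the pointer, and the numbers of letters used. Write $W_X=B(X)$ for the one-row matrix.

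Now split the block at an internal cut. A successful history defines a word $\alpha'$ at that cut. Its two parts are successful histories for $(\alpha,\alpha')$ and $(\alpha',\beta)$.

Conversely, any two such histories can be interleaved in exactly one way, by switching between them at each letter of $\alpha'$. The probability of a move depends only on the message and the current row. The weight of the whole history is therefore the product of the weights of its parts.

Summing over $\alpha'$ and iterating gives

$$B(X_1,\dots,X_r)=W_{X_1}W_{X_2}\cdots W_{X_r}.\tag{4.1}$$

In particular,

$$\boxed{\ \Pr(\text{the slab has rows }X_1,\dots,X_h)=\big[W_{\rm full}\,W_{X_1}\cdots W_{X_h}\,W_\emptyset\big]_{\mathsf{IF}}\ }\tag{4.2}$$

Since slabs are independent, this determines the law of the whole frozen aggregate. Equation (4.2) is an exact row-to-row transformation of the kind that FST approximates. The word supplies the information missing from the occupation of a row.

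### C. Reduction to finite matrices

Fix $k\ge1$. Call a word *short* if it has at most $k$ letters, and *long* otherwise. Count $\mathsf F$ as short. There are fewer than $(2N+3)^{k+1}$ short words. From here on, all matrices are indexed by short words only.

Define

$$B_r(z)=\sum_{X_1,\dots,X_r}z^{|X_1|+\dots+|X_r|}B(X_1,\dots,X_r).$$

We compute this directly from the finite Markov chain of the block. The internal words are therefore summed over all lengths without being listed.

Let $H_r(z)$ be the part of $B_r(z)$ in which all $r-1$ internal cuts have long words. Sort the remaining histories by their lowest short internal cut. The splitting argument of Sec. IV B gives

$$H_r=B_r-\sum_{i=1}^{r-1}H_iB_{r-i}.\tag{4.3}$$

This recursion determines every $H_r$ exactly, using finite matrices only.

Let $G_k$ be the event that no $k$ consecutive cuts all have long words. On $G_k$, the short cuts divide the $h+2$ rows into blocks of height at most $k$. With

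$$H(z,s)=\sum_{r=1}^ks^rH_r(z),$$

we obtain

$$Z_k(z,s)\equiv\big\langle z^{T+N}s^{h+2}\,\mathbf 1_{G_k}\big\rangle=\sum_{j\ge1}\big[H(z,s)^j\big]_{\mathsf{IF}}.\tag{4.4}$$

Assume that $Z_k(1,1)>0$, which holds for the orders in (1.2) by (4.9) below. Delete the words that lie on no path of positive weight from $\mathsf I$ to $\mathsf F$ in $H(1,1)$. This does not change (4.4).

For any two remaining words, the sum $\sum_j[H(1,1)^j]_{\alpha\beta}$ is finite. Indeed, after multiplication by the positive weights of a path from $\mathsf I$ to $\alpha$ and a path from $\beta$ to $\mathsf F$, it is at most $Z_k(1,1)\le1$. The spectral radius is thus less than 1, and near $z=s=1$

$$Z_k=\big[(1-H)^{-1}\big]_{\mathsf{IF}}.$$

The $k$th-order density is

$$\boxed{\ \rho^{[k]}=\frac{\partial_zZ_k-NZ_k}{N(\partial_sZ_k-2Z_k)}\bigg|_{z=s=1}=\frac{\langle T\mathbf 1_{G_k}\rangle}{N\langle h\mathbf 1_{G_k}\rangle}\ }\tag{4.5}$$

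To count operations, note that each block chain has at most $2^{Nk}k(k+1)^2(4N+3)$ transient states. After removing the states from which success is impossible, its absorption probabilities solve a nonsingular linear system.

Only values and first derivatives at $z=s=1$ are needed. Solving these systems for all pairs of short words, applying (4.3), and inverting $1-H$ takes at most $e^{CNk}$ arithmetic operations and zero tests. All the numbers involved lie in the algebraic number field generated by the values of $g_N$.

### D. The error

Let $q_k=1-Z_k(1,1)$ be the probability that $G_k$ fails. Equations (3.2) and (4.5) give

$$\rho-\rho^{[k]}=\frac{\big\langle(T-N\rho^{[k]}h)(1-\mathbf 1_{G_k})\big\rangle}{N\langle h\rangle}.$$

Since $1\le h\le T$ and $0\le\rho^{[k]}\le1$, the Cauchy–Schwarz inequality and (3.2) imply

$$|\rho-\rho^{[k]}|\le\sqrt2\,N(4N)^N\sqrt{q_k}.\tag{4.6}$$

The calculation yields $q_k$ exactly, so it certifies its own accuracy. We now show that $q_k$ decays as a Gaussian in $k$. The reason is that $k$ consecutive long words require more than $k^2$ crossings, while the front usually passes $k$ rows with a number of crossings proportional to $k$.

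Let *era* $i$ be the period during which the top is at row $i$. Let $\xi_i$ be the total number of walker steps, that is, applications of rule 1, in that era. Put $\xi_i=0$ if the era does not occur.

Each new walker ends the era with probability at least $1/N$. By (2.7), there is thus an integer $\mu$, with $cN^4\le\mu\le CN^4$, such that the mean number of remaining steps in the era is always at most $\mu/2$.

Repeated use of Markov's inequality gives $\Pr(\xi_i>j\mu\mid\text{past})\le2^{-j}$, where the past is everything before the era. With $\theta=1/(4\mu)$, it follows for $t\ge0$ that

$$\big\langle\exp(\theta\,\xi_i\mathbf 1_{\xi_i\ge t})\,\big|\,\text{past}\big\rangle\le1+Ce^{-\theta t}.\tag{4.7}$$

Fix the cuts $m,\dots,m+k-1$, with $m\ge1$, and let $V$ be their total number of crossings. We use three facts.

- A walker that makes $\xi$ steps causes at most $3\xi$ crossings. There is at most one per step, one for the final rebound, and at most $\xi$ for the return trip.
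- In era $i$, no cut higher than $i+2$ is crossed.
- Walkers in era $i$ start in row $i+1$, so they cannot affect the chosen cuts unless $\xi_i\ge i-m-k$.

Allowing one crossing for the initial message $\mathsf R$, we have

$$V\le1+3\sum_{i\ge m-2}\xi_i\,\mathbf 1_{\xi_i\ge i-m-k}.\tag{4.8}$$

If all $k$ words are long, then $V\ge k^2+1$. The sum in (4.8) is then at least $k^2/3$.

For $m>2$, condition on the start of era $m-2$, which occurs with probability $\Pr(h\ge m-2)$. For $m\le2$, start from era 0. Apply (4.7) to the eras in succession. The at most $k+3$ eras with $i\le m+k$ each contribute a factor $C$. The later eras contribute

$$\prod_{t\ge1}(1+Ce^{-\theta t})\le e^{C\mu}.$$

By the exponential Markov inequality, the probability that all $k$ words are long is at most

$$\Pr(h\ge m-2)\,\exp\!\Big[C(k+\mu)-\frac{k^2}{12\mu}\Big].$$

Summing over $m$ and using (3.2), we arrive at

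$$q_k\le\big[2+N(4N)^N\big]\exp\!\Big[C(k+\mu)-\frac{k^2}{12\mu}\Big].\tag{4.9}$$

When $k$ is at least a sufficiently large multiple of $N^4$, the term $k^2/(12\mu)$ dominates both $C(k+\mu)$ and the logarithms of the prefactors in (4.6) and (4.9). This proves (1.2).

An accuracy of $10^{-\nu}$ is therefore reached at order $k=\lceil C(N^4+N^2\sqrt\nu)\rceil$. The number of operations is at most

$$\exp\big[C(N^5+N^3\sqrt\nu)\big].$$

## V. SUMMARY

We have extended the exact solution of cylindrical DLA from width 2 to every width. The frozen aggregate is a stack of independent slabs, whose law is the matrix product (4.2). Long crossing words are eliminated by the recursion (4.3), and the density follows from the finite formula (4.5). Its error falls faster than any power of the work.

We also proved that the Kol–Aharony truncation converges exponentially in $L/N$ for every $\eta>0$, with a prefactor that depends on $N$. At fixed order it has the apparent dimension $2-1/(L+1)$, so a fit to wide cylinders at fixed order measures a property of the truncation.

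These results have limits. The subexponential solution is established only for $\eta=1$. Its constants are not optimized, and we do not claim that it is faster than the truncation at modest precision. For $N=2$ the original expansion remains the better method. Finally, our bounds do not determine the behavior of the true density as $N\to\infty$, so the value of the fractal dimension remains open.
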